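\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\bflam}{\boldsymbol{\lambda}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}[section]
\allowdisplaybreaks

\title{The Computational Threshold for Two-State Spin Systems\\ with a Negative Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of approximating the partition function of the two-state spin system with interaction matrix $\left[\begin{smallmatrix}\beta&1\\1&\gamma\end{smallmatrix}\right]$, where $\gamma<0$. Fei, Goldberg and Lu classified this problem outside the strip $1\le\beta+\gamma<2$. We show that the complexity inside the strip is governed by the continuation of the tree uniqueness condition to negative $\gamma$. When the condition strictly fails, approximation is NP-hard. When it holds and $\beta+\gamma>1$, there is an FPTAS on all graphs, provided that $(\beta,\gamma)$ avoids an explicit set of area less than $1/375$. In particular, the line $\beta+\gamma=1$ separates \#P-hardness from polynomial time for every $\gamma\le-1/5$. With earlier results, this classifies all rational symmetric $2\times2$ matrices, apart from that small set and the threshold curves themselves. The main tool is a new theorem of Lee--Yang type on the line $\beta+\gamma=1$.
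\end{abstract}

\section{Introduction}

For two-state spin systems with nonnegative weights, the boundary between easy and hard approximate counting is the uniqueness phase transition on regular trees. With a negative weight there is no Gibbs measure, and cancellation creates new hard and easy cases. This paper shows that the uniqueness transition nevertheless continues to decide the complexity.

\subsection{The Problem}

Let $A=\left[\begin{smallmatrix}\beta&1\\1&\gamma\end{smallmatrix}\right]$, with rows and columns indexed by $0$ and $1$. The partition function of a graph $G=(V,E)$ is
\[
Z_G=\sum_{\sigma\in\{0,1\}^V}\ \prod_{\{u,v\}\in E}A_{\sigma(u),\sigma(v)}.
\]
Loops and parallel edges are allowed. Every symmetric $2\times 2$ matrix that is not diagonal is a multiple of such an $A$, and diagonal matrices are trivial.

\begin{problem}[\cite{FGL}]\label{prob:main}
Determine the rational pairs $(\beta,\gamma)$ for which $Z_G$ can be approximated efficiently.
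\end{problem}

For $\beta,\gamma\ge0$ the answer is known away from the uniqueness boundary \cite{JS93,GJP03,Wei06,LLY13,Sly10,SS14,GSV16}. Otherwise, by symmetry, we may assume $\gamma<0$ and $\gamma\le\beta$. Fei, Goldberg and Lu \cite{FGL} proved the following.
\begin{itemize}
\item If $-2<\beta+\gamma<1$ and $(\beta,\gamma)\ne(1,-1)$, then finding the sign of $Z_G$ is \#P-hard.
\item If $|\beta+\gamma|\ge2$ and $\beta\ne\gamma$, then there is an FPRAS. If also $|\beta+\gamma|>2$, there is an FPTAS on graphs of bounded degree.
\item If $\beta+\gamma\ge1$, then $Z_G>0$ for every $G$.
\end{itemize}
The points $(1,-1)$ and $(-1,-1)$ are exactly solvable. The ray $\beta=\gamma<-1$ is equivalent to approximately counting perfect matchings \cite{GJ08}, for which an FPRAS has recently been given \cite{OAI26,LM26}.

This leaves the strip $1\le\beta+\gamma<2$. There, \cite{FGL} noted NP-hardness near $(1,0)$. They also gave an FPTAS for bounded degree in a band along $\beta+\gamma=2$ whose width tends to zero as $\beta\to\infty$. They asked whether some band of constant width is tractable (their Problem~6.1), and whether the uniqueness transition extends to negative parameters (their Problem~6.2). They suggested the latter as the best hope for a classification.

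\subsection{Our Results}

Let $\gamma<0$ and $\beta+\gamma\ge1$. For an integer $d\ge1$, the recursion on the $d$-ary tree is
\[
F_d(x)=\left(\frac{1+\gamma x}{\beta+x}\right)^d .
\]
It has a unique fixed point $\hat x_d$ in $(0,1/|\gamma|)$. Define
\[
\chi(\beta,\gamma)=\max_{d\ge1}|F_d'(\hat x_d)|.
\]
For nonnegative antiferromagnetic parameters, $\chi<1$ is the condition for uniqueness on all regular trees \cite{LLY13}. Our first theorem, proved in Section~\ref{sec:hard}, says that violating it still gives hardness.

\begin{theorem}\label{thm:hard}
Fix rational $\beta,\gamma$ with $\gamma<0$, $\beta+\gamma\ge1$ and $\chi(\beta,\gamma)>1$. There are constants $D$ and $c>0$ such that, unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm approximates $Z_G$ within a factor $e^{c|V|}$ on graphs of maximum degree at most $D$.
\end{theorem}

The matching algorithm, given in Section~\ref{sec:alg}, works outside the set
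\[
\mathcal E=\{(\beta,\gamma):\ \gamma<0,\quad 1<\beta+\gamma\le1+\gamma^2,\quad \beta|\gamma|<6/25\}.
\]
On $\mathcal E$ we have $|\gamma|<1/5$, so its area is less than $\int_0^{1/5}t^2\,dt=1/375$.

\begin{theorem}\label{thm:alg}
Fix rational $\beta,\gamma$ with $\gamma<0$, $\beta+\gamma>1$, $\chi(\beta,\gamma)<1$ and $(\beta,\gamma)\notin\mathcal E$. There is an FPTAS for $Z_G$ on all graphs, with no bound on the degree.
\end{theorem}

Lemma~\ref{lem:chi} shows that $\chi<1$ whenever $\beta\ge7/6$. This gives the following consequence.

\begin{corollary}\label{cor:main}
Fix rational $\beta,\gamma$ with $\gamma<0$. There is an FPTAS for $Z_G$ on all graphs if $\beta+\gamma\ge7/6$, and also if $\beta+\gamma>1$ and $\gamma\le-1/5$.
\end{corollary}

The first part answers Problem~6.1 of \cite{FGL}. The second part matches their \#P-hardness theorem, so $\beta+\gamma=1$ is a computational threshold for all $\gamma\le-1/5$. The two theorems together answer their Problem~6.2 outside $\mathcal E$. For $\gamma<0$ and $\gamma\le\beta$, the answer to Problem~\ref{prob:main} is now as follows.

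\begin{center}
\begin{tabular}{lll}
Parameters & Complexity & Source\\ \hline
$\beta+\gamma\le-2$ & FPRAS & \cite{FGL,GJ08,OAI26}\\
$-2<\beta+\gamma<1$, except $(1,-1)$ & \#P-hard & \cite{FGL}\\
$\beta+\gamma\ge1$ and $\chi>1$ & NP-hard & Theorem~\ref{thm:hard}\\
$\beta+\gamma>1$ and $\chi<1$, outside $\mathcal E$ & FPTAS & Theorem~\ref{thm:alg}
\end{tabular}
\end{center}

\begin{remark}
The classification is not quite complete. We leave open the curve $\chi=1$, and the points with $\chi<1$ that lie in $\mathcal E$ or on the line $\beta+\gamma=1$. Numerically, the curve runs from about $(1.110,0)$ to about $(1.128,-0.128)$, and it meets $\mathcal E$ only for $|\gamma|>0.11$. These values are not used in any proof.
\end{remark}

Most of the tractable region comes from a zero-freeness theorem on the boundary line, proved in Section~\ref{sec:zero}. External fields are defined in Section~\ref{sec:notation}.

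\begin{theorem}\label{thm:LY}
Let $\beta,\gamma$ be real numbers with $\beta+\gamma=1$ and $\gamma\le-1/5$. There is a set $\Lambda\subset\mathbb C$ that is closed under multiplication, contains $1$, and contains $[0,1)$ in its interior, such that $Z_G(\bflam)\ne0$ for every graph $G$ and every $\bflam\in\Lambda^{V(G)}$.
\end{theorem}

The obstacle to the usual tree recursion is that it pins vertices to spin $1$. This puts the field $\gamma$ on their neighbours, and such fields can make the partition function vanish. We replace the pin by a complex field chosen according to the ratio being computed. This recovers the tree recursion exactly whenever that ratio has modulus at least $|\gamma|/\beta$. Smaller ratios are confined to a lens by a second identity.

\subsection{More Related Work}

Our induction over edges, using deletion, contraction and changes of field, follows Section~5 of \cite{FGL}. There it gives positivity, and zero-freeness on a disk that does not reach $1$ when $\beta+\gamma<2$. Its ancestor is the contraction method of Asano and Ruelle \cite{Asa70,Rue71}; see \cite{GLL20} for an application to ferromagnetic two-spin systems. We turn zero-freeness into an algorithm by the method of Barvinok and of Patel and Regts \cite{Bar16,PR17}.

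Near the curve $\chi=1$ we use Weitz's recursion \cite{Wei06}, with the potential function and the degree-dependent truncation of Li, Lu and Yin \cite{LLY13}. The new step there is a convexity argument showing that negative fields do not move the threshold.

The hardness proof uses random bipartite gadgets, as in \cite{Sly10,SS14}, and the matrix-norm approach to the second moment due to Galanis, \v Stefankovi\v c and Vigoda \cite{GSV15}. Their theorems assume nonnegative interactions, so we give a full argument. For recent progress in the nonnegative setting, see \cite{CJMYZ26} on the critical case and \cite{YZ26} on unbounded degrees.

\section{Preliminaries}

From now on we write $g=-\gamma$, and we assume $g>0$ and $\beta\ge1+g$.

\subsection{Notations}\label{sec:notation}

For a vector of external fields $\bflam\in\mathbb C^V$, let
\[
Z_G(\bflam)=\sum_{\sigma\in\{0,1\}^V}\ \prod_{\{u,v\}\in E}A_{\sigma(u),\sigma(v)}\prod_{v\in V}\lambda_v^{\sigma(v)}.
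\]
We write $[Z_{G,v}]_i$ for the part of this sum with $\sigma(v)=i$, and $[Z_{G,u,v}]_{ij}$ for the part with $\sigma(u)=i$ and $\sigma(v)=j$. The ratio at $v$ is $R_{G,v}=[Z_{G,v}]_1/[Z_{G,v}]_0$.

A loop contributes $2$ to the degree of its vertex. Deleting a loop at $v$ and multiplying $\lambda_v$ by $-g/\beta$ divides the weight of every configuration by $\beta$. We call this \emph{absorbing} the loop.

Finally, let
\[
f(x)=\frac{1-gx}{\beta+x},\qquad h(x)=-\frac{xf'(x)}{f(x)}=\frac{(1+\beta g)x}{(\beta+x)(1-gx)}.
\]
Then $F_d(x)=f(x)^d$ and $|F_d'(\hat x_d)|=d\,h(\hat x_d)$.

\subsection{The Uniqueness Condition}

\begin{lemma}\label{lem:chi}
The maximum defining $\chi$ is attained, and $h(\hat x_1)<1$. If $\chi\ge1$, then $\beta<7/6$, and hence $g<1/6$.
\end{lemma}

\begin{proof}
Put $x=\hat x_d$ and $y=f(x)\le1/\beta$, so that $x=y^d$. Since $1+\beta g\le\beta^2$, we have $h(x)<x/y=y^{d-1}$. This proves the first two claims.

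Suppose $d\,h(x)\ge1$. Then $d\ge2$ and $y>d^{-1/(d-1)}$, so $\beta<2$. We claim that $y\ge g$. The definition of $y$ gives $1=\beta y+y^d(y+g)$. If $g>y$, this implies $1>y+y^2+2y^{d+1}$. That is false when $d=2$ and $y>1/2$, when $d=3$ and $y>3^{-1/2}$, and when $d\ge4$ and $y>4^{-1/3}$.

Since $f\ge g$ on $[0,x]$, the function $\psi=-\log f$ is concave there. We also have $d=\log(1/x)/\psi(x)$, $h(x)=x\psi'(x)$ and $x\log(1/x)\le x+e^{-2}$. Therefore
\[
\log\beta+x\psi'(x)\le\psi(x)\le(x+e^{-2})\psi'(x).
\]
It follows that $e^2\log\beta\le\psi'(0)\le1/\beta+\beta-1$. This fails at $\beta=7/6$ and at $\beta=2$, and by concavity it fails in between.
\end{proof}

\section{NP-Hardness}\label{sec:hard}

In this section $\chi>1$, so $g<1/6$ and $\beta g<1$. Fix $d\ge2$ with $d\,h(\hat x_d)>1$, and put $F=F_d$, $\Delta=d+1$ and $p=\Delta/d$. The signs in the model are handled by one observation: summing out one side of a bipartite graph leaves a positive measure on the other side.

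\subsection{Two Dominant Phases}

Let $\|A\|$ be the maximum of $\|Ax\|_\Delta/\|x\|_p$ over nonzero $x\in\mathbb R^2$. A vector attaining it is called a \emph{maximizer}. Norms of other matrices are taken entrywise.

\begin{lemma}\label{lem:norm}
There are $0<r_-<r_+<1$ with $F(r_\pm)=r_\mp$ such that the maximizers are the nonzero multiples of $(1,r_+)$ and $(1,r_-)$. Let $x^\pm$ be the positive maximizers of $p$-norm $1$. If $X$ is a nonnegative $2\times2$ matrix with $\|X\|_p=1$, then $\|AXA\|_\Delta\le\|A\|^2$. Equality holds exactly when $X=x^\phi(x^{\phi'})^{\mathsf T}$ for some signs $\phi,\phi'$.
\end{lemma}

\begin{proof}
Let $x_0,x_1>0$. Both entries of $A(x_0,-x_1)$ are smaller in modulus than the entry $\beta x_0+x_1$ of $A(x_0,x_1)$. The sum of their squares is also smaller than that for $A(x_0,x_1)$, by $4x_0x_1(\beta-g)$. By convexity of $t^{\Delta/2}$, no maximizer has entries of opposite signs.

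The matrix $A$ is symmetric and $1/p+1/\Delta=1$. So, by H\"older duality, if $x$ is a maximizer then so is the vector with entries $\operatorname{sgn}((Ax)_i)\,|(Ax)_i|^d$. Hence every maximizer is a multiple of some $(1,r)$ with $0\le r\le1/g$, and then $(1,F(r))$ is a maximizer too.

For such $r$, put $r'=F(r)$. The derivative of $\log(\|A(1,r)\|_\Delta/\|(1,r)\|_p)$ is
\[
\frac{f(r')}{1+rf(r')}-\frac{r^{1/d}}{1+r\cdot r^{1/d}},
\]
which has the sign of $F(F(r))-r$. Maximizers therefore correspond to fixed points of $F\circ F$, and these lie in $(0,1)$. The fixed point $\hat x_d$ is a strict local minimum, because $F'(\hat x_d)^2>1$.

On $[0,1]$, the increasing map $F\circ F$ is a composition of M\"obius maps and $d$th powers, so it has negative Schwarzian derivative. Its derivative therefore has no interior local minimum, and by the mean value theorem it has at most three fixed points. The two other than $\hat x_d$ are exchanged by $F$. This proves the first claim.

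For the second claim, apply the definition of $\|A\|$ to the rows of $AX$, then Minkowski's inequality, then the definition again to the columns of $X$:
\[
\|AXA\|_\Delta\le\|A\|\Big(\sum_i\|(AX)_{i\cdot}\|_p^\Delta\Big)^{1/\Delta}
\le\|A\|\Big(\sum_j\|AX_{\cdot j}\|_\Delta^p\Big)^{1/p}\le\|A\|^2.
\]
Equality in the last step makes each nonzero column of $X$ a maximizer, so $AX\ge0$. Equality in the middle step then makes the columns proportional. Equality in the first step makes the rows multiples of a maximizer. The converse is clear.
\end{proof}

\subsection{The Gadget}

Consider a $\Delta$-regular bipartite graph with $n$ vertices on each side, and an assignment $\sigma$ to its left side. Summing over the spin of a right vertex $v$ that has $j$ edges to spin-$1$ vertices gives the factor
\[
w_j=\beta^{\Delta-j}+(-g)^j>0.
\]
Let $W(\sigma)>0$ be the product of these factors. Define the \emph{soft spin} $\xi_v(\sigma)$ to be $(-g)^j/w_j$ for such a right vertex, and $\sigma(v)$ for a left vertex. All soft spins lie in $[-1/5,1]$.

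Put $\alpha_\pm=r_\pm^p/(1+r_\pm^p)$ and $\Psi=\Delta\log\|A\|$. Let $\Omega_+$ consist of the assignments whose density of ones exceeds $(\alpha_++\alpha_-)/2$, and let $\Omega_-$ consist of the others. Let $\mu_\phi$ be the probability measure on $\Omega_\phi$ proportional to $W$.

\begin{lemma}\label{lem:gadget}
For every $\delta>0$ there is $c>0$ with the following property. For every $\eta>0$ and all large $n$, some graph as above satisfies, for both signs $\phi$:
\begin{enumerate}
\item[(1)] $|\log W(\Omega_\phi)-n\Psi|\le\eta n$.
\item[(2)] If $\sigma,\sigma'$ are independent samples from $\mu_\phi$, then the following holds with probability at least $1-e^{-cn}$. On each side, the averages of $\xi_v(\sigma)$, $\xi_v(\sigma')$ and $\xi_v(\sigma)\xi_v(\sigma')$ are within $\delta$ of $\alpha$, $\alpha$ and $\alpha^2$. Here $\alpha=\alpha_\phi$ on the left and $\alpha=\alpha_{-\phi}$ on the right.
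\end{enumerate}
\end{lemma}

\begin{proof}
Join the $\Delta n$ left half-edges to the $\Delta n$ right half-edges by a uniformly random bijection. Consider $m\in\{1,2\}$ assignments at once, as a single assignment with values in $\Sigma=\{0,1\}^m$. Its \emph{type} is the empirical distribution $\pi$ of the tuples $\mathbf s\in\Sigma^\Delta$ seen by the right vertices. The average $a$ of the $\Delta$ marginals of $\pi$ is the empirical distribution of the left values. Let $w(\mathbf s)$ be the product of the $m$ factors belonging to $\mathbf s$.

By Stirling's formula, the expected total weight of a feasible type $\pi$ is $\exp(n\Psi(\pi)+O(\log n))$, where
\[
\Psi(\pi)=H(\pi)+\mathbb E_\pi\log w-d\,H(a)
\]
and $H$ is entropy. For $x\in\mathbb R_{\ge0}^\Sigma$, define
\[
P(x)=\sum_{\mathbf s}w(\mathbf s)\prod_{i}x_{s_i}=\sum_{\tau\in\Sigma}(A^{\otimes m}x)_\tau^\Delta,
\qquad \pi_x(\mathbf s)=\frac{w(\mathbf s)\prod_ix_{s_i}}{P(x)}.
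\]
Taking $x=a^{1/p}$, which has $p$-norm $1$, gives
\[
\Psi(\pi)=\log P(x)-D_{\mathrm{KL}}(\pi\,\|\,\pi_x).
\]
By Lemma~\ref{lem:norm}, $\Psi(\pi)\le m\Psi$. Equality requires $\pi=\pi_{x^\phi}$ if $m=1$, and $\pi=\pi_{x^\phi}\otimes\pi_{x^{\phi'}}$ if $m=2$. These types do give equality, because the Lagrange condition at $x^\phi$ says that the marginals of $\pi_{x^\phi}$ equal $(x^\phi)^p$. Under $\pi_{x^\phi}$ the left density is $\alpha_\phi$, and the mean right soft spin is
\[
\frac{f(r_\phi)^\Delta}{1+f(r_\phi)^\Delta}=\alpha_{-\phi}.
\]

There are polynomially many types. Hence $\mathbb E\,W(\Omega_\phi)=e^{n\Psi+o(n)}$ and $\mathbb E\,W(\Omega_\phi)^2\le e^{2n\Psi+o(n)}$. By the Paley--Zygmund inequality, $\log W(\Omega_\phi)\ge n\Psi-o(n)$ with probability at least $e^{-o(n)}$.

A transposition in the bijection changes $\log W(\Omega_\phi)$ by $O(1)$. So, by the bounded differences inequality for permutations \cite{McD89}, it deviates from its mean by $t$ with probability at most $2e^{-\Omega(t^2/n)}$. Together with Markov's inequality, this gives (1) with probability $1-o(1)$.

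A pair in $\Omega_\phi^2$ that violates the conclusion of (2) has a type bounded away from all the maximizing types. By compactness, such pairs have expected total weight at most $e^{n(2\Psi-3c)}$ for some $c>0$ depending on $\delta$. Markov's inequality and (1), applied with $\eta<c/2$, give (2) with probability $1-o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

We reduce from \textsc{Max-Cut} on cubic graphs $\Gamma$ with $N$ vertices. For some constant $\eta_0>0$, approximating its optimum within an additive $\eta_0N$ is NP-hard \cite{AK00}. We will fix constants $\delta$, then $\varepsilon\le\delta$, then $n$. Constants denoted by $O(\cdot)$, $C$ and $M$ depend only on $\beta$ and $\gamma$.

Put $k=\lceil\varepsilon n\rceil$. Replace each vertex of $\Gamma$ by a copy of the gadget from Lemma~\ref{lem:gadget}, with $\eta=\varepsilon\sqrt\delta$. For each edge of $\Gamma$, add $k$ \emph{links} between the left sides of the two gadgets and $k$ links between their right sides. A link is a pair of parallel edges. The links are added one at a time, and each endpoint is chosen uniformly among the unused vertices of the relevant side. The resulting graph $G$ has $2nN$ vertices and maximum degree at most $\Delta+2$.

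Each vertex is in at most one link. So, after all right spins are summed out, a link $uv$ contributes the factor $B(\xi_u,\xi_v)$, where
\[
B(\xi,\xi')=\beta^2(1-\xi)(1-\xi')+\xi(1-\xi')+\xi'(1-\xi)+g^2\xi\xi'.
\]
This function is affine in each variable and positive at the corners of $[-1/5,1]^2$, so it is positive on that square. Let $M$ be the ratio of its maximum to its minimum there. We obtain a sum of positive terms,
\[
Z_G=\sum_{\phi\in\{+,-\}^{V(\Gamma)}}Y_\phi\prod_iW(\Omega_{\phi_i}),
\qquad Y_\phi=\mathbb E_{\bigotimes_i\mu_{\phi_i}}\prod_{\text{links }uv}B(\xi_u,\xi_v).
\]

Fix $\phi$. Let $\mu^t$ be the product measure reweighted by the first $t$ links. The next link $uv$ multiplies the expectation by $y=\mathbb E_{\mu^t}B(\xi_u,\xi_v)$.

At most $6k$ links touch a given gadget, so the marginal of $\mu^t$ on that gadget has density at most $M^{6k}$ with respect to $\mu_{\phi_i}$. Choose $\varepsilon$ so that $M^{12k}e^{-cn}\le\delta$ for large $n$. Then two independent samples from $\mu^t$ satisfy the conclusion of Lemma~\ref{lem:gadget}(2) in that gadget with probability at least $1-\delta$.

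Now average $y$ and $y^2$ over the choice of $u$ and $v$, writing $y^2$ as an expectation over two independent samples. Only an $O(\delta)$ fraction of each side has been used, and $B$ is affine in each variable. So these averages are $B(\alpha,\alpha')+O(\delta)$ and $B(\alpha,\alpha')^2+O(\delta)$, where $\alpha$ and $\alpha'$ are the values that Lemma~\ref{lem:gadget}(2) assigns to the two sides. Hence the conditional mean of $\log y$ is $\log B(\alpha,\alpha')+O(\sqrt\delta)$.

The variables $\log y$ are bounded, and there are $3kN$ links. By Azuma's inequality, with probability at least $1-2e^{-\delta kN}$,
\[
\big|\log Y_\phi-k\big(J_0|E(\Gamma)|+J_1\operatorname{cut}(\phi)\big)\big|\le C\sqrt\delta\,kN,
\]
where
\[
J_0=\log\big(B(\alpha_+,\alpha_+)B(\alpha_-,\alpha_-)\big),\qquad J_1=2\log B(\alpha_+,\alpha_-)-J_0.
\]
We have $J_1>0$, because
\[
B(\alpha_+,\alpha_+)B(\alpha_-,\alpha_-)-B(\alpha_+,\alpha_-)^2=(\beta^2g^2-1)(\alpha_+-\alpha_-)^2<0.
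\]

Take $n$ so large that $\delta k\ge2$. By a union bound over $\phi$, with probability $1-o(1)$ as $N\to\infty$,
\[
\log Z_G=nN\Psi+kJ_0|E(\Gamma)|+kJ_1\operatorname{maxcut}(\Gamma)+O(\sqrt\delta)\,kN.
\]
If $\delta$ is small, an approximation of $Z_G$ within a factor $e^{\sqrt\delta kN}$ therefore determines $\operatorname{maxcut}(\Gamma)$ within $\eta_0N$. The gadget has constant size and is built into the reduction. Such an algorithm would give $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$. \qed

\section{Zero-Freeness on the Line $\beta+\gamma=1$}\label{sec:zero}

In this section $\beta=1+g$ and $g\ge1/5$. Put $\theta=g/\beta\in[1/6,1)$ and $\iota=1-\theta$. Then
\[
\frac1\beta A=\begin{bmatrix}1&\iota\\ \iota&-\theta\end{bmatrix},\qquad f(x)=\frac{\iota-\theta x}{1+\iota x}.
\]

\subsection{The Regions}

Write $\theta=e^{-\tau}$, and define
\[
s=\sinh\tau,\quad k=\cosh\tau,\quad \kappa=2k-1,\quad q=\max\{s,1/2\},\quad \zeta=\frac{sq}{k},\quad \alpha=\operatorname{arccot}\zeta.
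\]
We use the M\"obius map $T(x)=\frac{x+\theta}{1-\theta x}$ and the lens
\[
S=\{x:\ |x|^2-2s\Re x+2sq|\Im x|\le1\}.
\]
The lens is convex and symmetric about the real axis. Its corners are $-\theta$ and $1/\theta$, and it has $0$ in its interior. A direct calculation shows that $T$ maps $S$ onto the sector $|\arg|\le\alpha$. It maps the disk $|x|\le\theta$ onto the disk with diameter $[0,1/s]$, and the unit disk onto the disk with centre $1/s$ and radius $k/s$. In polar form, for $0\le\phi\le\pi$,
\begin{equation}\label{eq:polar}
e^{-\ell\pm i\phi}\in S\iff\sinh\ell+s\cos\phi\ge sq\sin\phi.
\end{equation}

The other regions we need are
\[
L=\{re^{i\phi}:\ |\phi|\le\pi,\ 0\le r\le e^{-\zeta|\phi|}\},\qquad
\Lambda_0=S\cap\{|x|\le\theta\},\qquad K=L\cup\Lambda_0.
\]
The set $L$ is closed under multiplication. The set $K$ is compact, is star-shaped about its interior point $0$, and lies in the closed unit disk. It contains $-\theta$ and $1$, but not $-1$.

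\begin{lemma}\label{lem:regions}
The following statements hold.
\begin{enumerate}
\item[(1)] $K\subseteq S$.
\item[(2)] $\Lambda_0$ is closed under multiplication.
\item[(3)] If $x\in K$, then $|f(x)|\le1$. If moreover $|f(x)|\ge\theta$, then $f(x)\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\ell\ge\zeta\phi$. By convexity, $\sinh\ell\ge s+k(\ell-\tau)\ge s+sq\phi-k\tau$. So by \eqref{eq:polar} it suffices to show that
\[
1+\cos\phi+q(\phi-\sin\phi)\ge\tau\coth\tau.
\]
The left side is smallest when $\tan(\phi/2)=1/q$, where it equals $2q\arctan(1/q)$.

If $s\le1/2$, this minimum is $\arctan2>1.1$, while $\tau\coth\tau\le1+\tau^2/3<1.1$.

If $s\ge1/2$, the minimum is $2s\arctan(1/s)$. As a function of $\tau$, this has second derivative $2(s\arctan(1/s)-1-k^{-2})<0$, whereas $\tau\coth\tau$ is convex. So only the endpoints need checking. We have just checked $s=1/2$. At $\theta=1/6$ we have $\frac{35}6\arctan\frac{12}{35}>1.92$ and $\frac{37}{35}\log6<1.90$.

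(2) We have $\sinh2\tau=2sk\ge s\sqrt{1+q^2}$. By \eqref{eq:polar}, $S$ contains the disk $|x|\le\theta^2$.

(3) Put $y=f(x)$. Then
\[
y=\frac{\theta\kappa-\theta^2T(x)}{\theta\kappa+T(x)},\qquad T(x)=\theta\kappa\,\frac{1-y}{y+\theta^2}.
\]
Since $\Re T(x)\ge0$, we get $|y|\le1$. Suppose that $y=e^{-\ell\pm i\phi}$ with $0\le\ell\le\tau$ and $0\le\phi\le\pi$. The condition $|\arg T(x)|\le\alpha$ becomes
\[
s\cos\phi-\sinh(\tau-\ell)\ge sq\sin\phi.
\]
In particular $\phi\le\arctan(1/q)$. In this range $1-\cos\phi+q\sin\phi\ge q\phi$, as one sees by differentiating. Since $\sinh(\tau-\ell)\ge s-k\ell$, we obtain $k\ell\ge sq\phi$. That is, $\ell\ge\zeta\phi$.
\end{proof}

\subsection{Adding an Edge}

The next lemma is the induction step for Theorem~\ref{thm:LY}. In it, $U$ and $V$ stand for the ratios at the two ends of an edge before that edge is added.

\begin{lemma}\label{lem:edge}
Let $b,c,d$ be complex numbers of modulus at most $1$. Suppose that
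\[
U(\nu):=\frac{b+d\nu}{1+c\nu}\in K\quad\text{and}\quad V(\nu):=\frac{c+d\nu}{1+b\nu}\in K\qquad\text{for all }\nu\in\Lambda_0.
\]
Then $R:=\dfrac{\iota c-\theta d}{1+\iota b}$ lies in $K$.
\end{lemma}

\begin{proof}
Suppose not, and let $t_*\in(0,1)$ be the largest number with $t_*R\in K$. Multiply $c$ and $d$ by $t_*$. This multiplies $R$ and $V$ by $t_*$ and replaces $U(\nu)$ by $U(t_*\nu)$, so the hypotheses still hold. After this change,
\begin{equation}\label{eq:extreme}
R\in K,\qquad tR\notin K\ \text{ for all }t>1,\qquad V(-\theta)/t_*\in K.
\end{equation}

\medskip\noindent\emph{Case 1: $|R|\ge\theta$.}
Choose $\nu=\theta^2/R$. This point lies on the segment from $0$ to $\overline R\in S$, so $\nu\in\Lambda_0$. Substituting $\nu=\theta^2(1+\iota b)/(\iota c-\theta d)$ gives
\begin{align*}
\iota(1+c\nu)-\theta(b+d\nu)&=\theta\kappa(1-\theta b),\\
(1+c\nu)+\iota(b+d\nu)&=\theta\kappa(c-\theta d)/R.
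\end{align*}
The second left side equals $(1+c\nu)(1+\iota U(\nu))$, which is nonzero. Dividing, we get the exact tree recursion
\[
R=V(-\theta)\,f(U(\nu)).
\]
Both factors have modulus at most $1$, so both have modulus at least $\theta$. By Lemma~\ref{lem:regions}(3), $f(U(\nu))\in L$. The point $V(-\theta)/t_*$ lies in $K$ and has modulus greater than $\theta$, so it too lies in $L$. Hence $R/t_*\in L$, contradicting \eqref{eq:extreme}.

\medskip\noindent\emph{Case 2: $|R|<\theta$.}
By \eqref{eq:extreme}, $R$ is on the boundary of $S$, and so it is not real. After conjugating everything if necessary, we may write
\[
T(R)=\varrho e^{i\alpha},\qquad \varrho=a\varrho_0,\qquad \varrho_0=\frac{\cos\alpha}{s},\qquad 0<a<1.
\]
Define
\[
X=T(U(-\theta)),\qquad C=T(V(-\theta)),\qquad D=\frac{\theta^2+\theta b+\theta c+d}{1-\theta b-\theta c+\theta^2d}.
\]
The last denominator is $(1-\theta c)(1-\theta U(-\theta))\ne0$. Expanding both sides verifies that
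\begin{equation}\label{eq:coords}
T(R)=\frac{\kappa C+X}{\kappa+2sX+D},\qquad T(U(\nu))=\frac{X+T(\nu)D}{1+T(\nu)C}.
\end{equation}

Choose $\nu$ with $T(\nu)=\varrho_0e^{-i\alpha}$. This is a corner of $\Lambda_0$. Put
\[
X'=e^{-i\alpha}X,\qquad C'=e^{-i\alpha}C,\qquad Y'=e^{i\alpha}T(U(\nu)),\qquad Q=1+\varrho_0C'.
\]
Since $K\subseteq S$, we have $\Im X'\le0$ and $\Im Y'\ge0$. By \eqref{eq:extreme}, $V(-\theta)$ is in the interior of $S$, so $\Im C'<0$.

Eliminate $D$ from \eqref{eq:coords}, using $2sT(\nu)=1+e^{-2i\alpha}$. The result is
\[
aY'Q=\kappa(C'-\varrho)+(1-a)X'.
\]
Multiply by $\overline Q$ and take imaginary parts:
\[
a|Q|^2\Im Y'=\big[\kappa(1+\varrho\varrho_0)-(1-a)\varrho_0\Re X'\big]\Im C'+(1-a)\Re Q\,\Im X'.
\]
The left side is nonnegative. Lemma~\ref{lem:signs} below shows that
\begin{equation}\label{eq:signs}
\varrho_0\Re C'\ge-1\qquad\text{and}\qquad(1-a)\varrho_0\Re X'\le\kappa.
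\end{equation}
So the right side is negative, which is a contradiction.
\end{proof}

It remains to prove the two sign conditions.

\begin{lemma}\label{lem:signs}
The inequalities \eqref{eq:signs} hold in Case~2 of the proof above.
\end{lemma}

\begin{proof}
Suppose first that $q=s$, so that $\cos\alpha<\zeta=s^2/k$. The points $X$ and $C$ lie in the disk with centre $1/s$ and radius $k/s$. Therefore
\[
-\varrho_0\Re C'\le\frac{(k-\cos\alpha)\cos\alpha}{s^2}<1,\qquad
\varrho_0\Re X'\le\frac{(k+\cos\alpha)\cos\alpha}{s^2}<1+\frac{s^2}{k^2}\le\kappa.
\]

Now suppose that $q=1/2$. Then $\tau\le s\le1/2$, $\theta>0.618$, $\theta^2\ge\iota$ and $\varrho_0<1/(2k)$. Write $R=-re^{-it}$ with $0<t<\pi$. Since $R$ is on the boundary of $S$ and $r<\theta$,
\[
\eta:=\cos t+\tfrac12\sin t=\frac{1-r^2}{2sr}\in(1,1.12).
\]
In particular $t<\pi/2$. Also $\sinh\log(1/r)=\eta\sinh\tau\le\sinh(\eta\tau)$, so $r\ge\theta(1-0.12\tau)$. Using $\theta\tau\le\iota$, we get
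\begin{equation}\label{eq:r}
r\ge0.94\,\theta\qquad\text{and}\qquad r\ge\theta-0.12\,\iota.
\end{equation}
We will use the identity $1-\theta x=2k/(T(x)+1/\theta)$ twice.

\medskip\noindent\emph{The first inequality.}
Suppose it fails, and put $v=V(-\theta)$. Since $\Re C\ge0$, we have $\Im C<-2k$. So $1-\theta v$ lies in the disk with diameter $[0,i]$. Hence $w=ve^{it}$ satisfies $\theta\Re w\ge\eta-\frac12$, and in particular $\Re w\ge1/2$. As $|w|\le1$ and $r<\theta$, this gives $|\theta w-r|\le\theta$.

The definitions give $\iota v-R=\theta^2d+\iota b(R+\theta v)$. Taking moduli,
\[
r+\iota/2\le|\iota w+r|\le\theta^2+\iota|\theta w-r|\le\theta.
\]
This contradicts \eqref{eq:r}.

\medskip\noindent\emph{The second inequality.}
Suppose it fails, and put $x=U(-\theta)$. Then $\Re X'>2k\kappa/(1-a)$. So $1-\theta x$ lies in the disk with diameter $[0,\frac{1-a}\kappa e^{-i\alpha}]$. We also have $1+\cos\alpha\le1+s/2\le1.1(1+0.9s^2)\le1.1\kappa$. Therefore
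\[
\theta\Re(xe^{-it'})\ge\cos t'-0.55(1-a)\qquad\text{for }t'\in\{0,t\}.
\]
Next,
\[
r\sin t=\Im R=\frac{2k\theta\varrho\sin\alpha}{|1+\theta T(R)|^2}\le\theta a,
\]
so $a\ge0.94\sin t$. Combining these bounds with \eqref{eq:r} gives
\begin{equation}\label{eq:lower}
2r\Re x+2\theta\Re(xe^{-it})\ge2\cos t+2\sin t-0.32.
\end{equation}

For an upper bound we use the identity
\[
R(1+\iota x)=\iota c(1+\theta Rx)-\theta d(1+\iota R).
\]
Since $|c|,|d|\le1$ and $\theta+\iota=1$, convexity gives
\[
r^2|1+\iota x|^2\le\iota|1+\theta Rx|^2+\theta|1+\iota R|^2.
\]
Expand this, substitute $1-r^2=\iota r\eta(1+\theta)/\theta$, and divide by $\iota r$. Using $|x|\le1$, $\theta^2\ge\iota$ and $r\le\theta$, we obtain
\begin{equation}\label{eq:upper}
2r\Re x+2\theta\Re(xe^{-it})\le\frac{1+\theta}{\theta}\,\eta-2\theta\cos t+\theta(2\theta-1).
\end{equation}

We have $2(1+\theta)\cos t+2\sin t\ge2(1+\theta)\eta$ and $\eta>1$. So \eqref{eq:lower} and \eqref{eq:upper} imply
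\[
(2\theta-1)(1+2s)\le0.32.
\]
If $\theta\ge2/3$, the left side is at least $1/3$. If $0.618<\theta\le2/3$, it is at least $0.236\cdot\frac{11}6>0.43$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LY}}

Define
\[
\Lambda=\Lambda_0\cup\{x\in L:\ x\Lambda_0\subseteq\Lambda_0\}.
\]
This subset of $K$ contains $1$, and it is closed under multiplication by Lemma~\ref{lem:regions}(2). Each $x\in[0,1)$ is interior to $L$ and maps the compact set $\Lambda_0$ into its interior. So $x$ is interior to $\Lambda$.

We prove by induction on $|V(G)|+|E(G)|$ that, for fields in $\Lambda$ and every vertex $v$,
\[
[Z_{G,v}]_0\ne0\qquad\text{and}\qquad R_{G,v}\in K.
\]
Since $-1\notin K$, these two statements imply $Z_G(\bflam)\ne0$.

Loops can be absorbed, because $-\theta\in\Lambda$. If $v$ is isolated, then $[Z_{G,v}]_0=Z_{G-v}\ne0$ and $R_{G,v}=\lambda_v\in K$.

Otherwise, delete an edge $\{u,v\}$ to obtain $G'$. Applying the induction hypothesis to $G'$ with $\lambda_u=0$ shows that $[Z_{G',u,v}]_{00}\ne0$. Let $b$, $c$ and $d$ be the entries $10$, $01$ and $11$ of $[Z_{G',u,v}]$, divided by the entry $00$.

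For $\nu\in\Lambda_0$, the number $U(\nu)$ is the ratio at $u$ in $G'$ after $\lambda_v$ is multiplied by $\nu$. Symmetrically, $V(\nu)$ is a ratio at $v$. The number $d$ is the ratio at the vertex formed by identifying $u$ and $v$ in $G'$, with field $\lambda_u\lambda_v$. By induction, all of these lie in $K$, including $b=U(0)$ and $c=V(0)$.

Finally, $[Z_{G,v}]_0=(\beta+b)[Z_{G',u,v}]_{00}\ne0$, and $R_{G,v}=(\iota c-\theta d)/(1+\iota b)$. This ratio lies in $K$ by Lemma~\ref{lem:edge}. \qed

\section{Approximation Schemes}\label{sec:alg}

Under the hypotheses of Theorem~\ref{thm:alg}, either $\beta g\ge6/25$, or else $\beta g<6/25$ and $\beta-g>1+g^2$. We treat the first case by interpolation and the second by correlation decay.

\subsection{Proof of Theorem~\ref{thm:alg} for $\beta g\ge6/25$}

We use the following standard lemma.

\begin{lemma}[{\cite[Section 2.2]{Bar16}, \cite{PR17}}]\label{lem:barvinok}
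Fix an open set $O\subset\mathbb C$ containing $[0,1]$. Let $P$ be a polynomial with rational coefficients and degree at most $m$, with $P(0)=1$ and no zeros in $O$. Given the first $O(\log(m/\varepsilon))$ Taylor coefficients of $\log P$ at $0$, one can compute $P(1)$ within a factor $e^{\pm\varepsilon}$ in polynomial time.
\end{lemma}

Each isolated vertex contributes a factor $2$ to $Z_G$, so we assume there are none. Let
\[
P(z)=\beta^{-|E|}Z_G\big((z^{\deg v})_{v\in V}\big).
\]
This polynomial has degree at most $2|E|$, with $P(0)=1$ and $P(1)=\beta^{-|E|}Z_G$.

Choose $z_0\in(0,1)$ with $\beta z_0+\gamma/z_0=1$, and put $(\beta',\gamma')=(\beta z_0,\gamma/z_0)$. Since $\beta'|\gamma'|=\beta g\ge6/25$, we have $\gamma'\le-1/5$. If $A'$ is the matrix of this pair, then
\[
z_0A=\operatorname{diag}(1,z_0)\,A'\operatorname{diag}(1,z_0).
\]
So $P(z)$ is a nonzero constant times the partition function of $A'$ with fields $(z_0z)^{\deg v}$. By Theorem~\ref{thm:LY}, $P$ has no zeros in $z_0^{-1}\operatorname{int}\Lambda$. This is an open set that contains $[0,1]$ and does not depend on $G$.

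It remains to compute $j$ coefficients of $\log P$ in time $2^{O(j)}\operatorname{poly}(|E|)$, whatever the degrees. For $I\subseteq V$, let $P_I$ be defined like $P$, but with field $0$ outside $I$. Put
\[
\Xi_I=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\log P_J,\qquad\text{so that}\qquad\log P=\sum_{I\subseteq V}\Xi_I.
\]
The polynomial $P_J$ factors over the components of $G[J]$, so $\Xi_I=0$ unless $G[I]$ is connected. Moreover, $\Xi_I$ collects those monomials of $\log(\beta^{-|E|}Z_G(\bflam))$ that involve exactly the variables in $I$. It is therefore divisible by $z^{\deg I}$, where $\deg I=\sum_{v\in I}\deg v$.

So only connected sets with $\deg I\le j$ matter. Starting from one of its vertices, a breadth-first search specifies such a set by at most $j$ binary choices, one for each half-edge examined. There are thus at most $2^j|V|$ of them, and they can be listed by the same search. Each has at most $j$ vertices, so its $\Xi_I$ can be expanded to order $j$ in time $4^j\operatorname{poly}(|E|,j)$. Lemma~\ref{lem:barvinok} completes the proof. \qed

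\subsection{Recursion with Negative Fields}

For the rest of this section, assume $\beta g<6/25$, $\beta-g>1+g^2$ and $\chi<1$. Then $g<1/5$ and $\rho:=f(-g)<1$. The map $f$ sends $[-g,1]$ onto the interval $I=[f(1),\rho]\subset(0,1)$. We call $f(R_{G,v})$ the \emph{message} of $v$.

\begin{lemma}\label{lem:weitz}
For fields in $[-g,1]$, we have $Z_G(\bflam)>0$ and $R_{G,v}\in[-g,1]$. Suppose loops have been absorbed, and let $u_1,\dots,u_d$ be the neighbours of $v$, listed with multiplicity. Then
\[
R_{G,v}(\bflam)=\lambda_v\prod_{i=1}^df\big(R_{G-v,u_i}(\bflam^{(i)})\big).
\]
Here $\bflam^{(i)}$ is obtained by multiplying the field of $u_j$ by $-g$ for each $j<i$, and by $1/\beta$ for each $j>i$.
\end{lemma}

\begin{proof}
This is the telescoping product of \cite{Wei06}. The quantity $[Z_{G,v}]_0$ is $\beta^d$ times $Z_{G-v}$ with multiplier $1/\beta$ at each $u_j$. The quantity $[Z_{G,v}]_1$ is $\lambda_v$ times $Z_{G-v}$ with multiplier $-g$ at each $u_j$. Change the multipliers one at a time.

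All fields stay in $[-g,1]$. By induction on $|V|$, all the intermediate partition functions are positive and all the messages lie in $I$. The claims follow.
\end{proof}

The next lemma extends the key inequality of \cite{LLY13} to our parameters. It concerns nonnegative ratios only.

\begin{lemma}\label{lem:potential}
Let $d\ge1$, let $x_1,\dots,x_d\in[0,1]$, and put $y=\prod_if(x_i)$. Then
\[
\sum_i\sqrt{h(x_i)}\le\sqrt{\chi/h(y)}.
\]
\end{lemma}

\begin{proof}
Write $\hat x=\hat x_d$. Since $\hat x\le\hat x_1\le0.62$ and $\beta\ge1+g$,
\begin{equation}\label{eq:numbers}
\beta f(1)\ge\frac{1-g^2}{2+g}>0.43,\qquad
\beta f(\hat x)\ge\beta\hat x_1=\frac{\beta}{\beta+g+\hat x_1}>0.59.
\end{equation}

We first show that $\sqrt h$ is a concave function of $\log f$. Put $a=\beta f>0.43$ and $a'=g/f=\beta g/a<0.56$. Then $H:=(1+\beta g)h=(1-a)(1+a')<1$. Its derivatives with respect to $\log f$ are $H'=-(a+a')$ and $H''=a'-a$. Concavity of $\sqrt H$ means $2HH''\le H'^2$. This is clear if $a'\le a$, and otherwise $2HH''<0.26<H'^2$.

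By Jensen's inequality, it now suffices to prove that $d^2h(x)h(F_d(x))\le d\,h(\hat x)$ for $x\in(0,1]$. Define
\[
e(x)=\frac{xh'(x)}{h(x)}=\frac\beta{\beta+x}+\frac{gx}{1-gx},\qquad
j(x)=\frac{e(x)}{h(x)}=\frac{\beta/x+gx}{1+\beta g}.
\]
The function $j$ is decreasing on $(0,1]$. For $x>\hat x$, the inequality $e(x)\le e(\hat x)$ is equivalent to $\beta^2f(x)f(\hat x)\ge\beta g$. By \eqref{eq:numbers}, it holds for all $x\in[\hat x,1]$.

The derivative of $h(x)h(F_d(x))$ has the sign of $j(x)-d\,e(F_d(x))$. For $x\le\hat x$, this is at least $j(\hat x)(1-d\,h(\hat x))>0$. So the maximum is attained at some $x\ge\hat x$, and the derivative there is nonnegative. With $y=F_d(x)\le\hat x$, this means $d\,h(y)\le j(x)/j(y)$. Hence
\[
d^2h(x)h(y)\le\frac{d\,e(x)}{j(y)}\le\frac{d\,e(\hat x)}{j(\hat x)}=d\,h(\hat x).\qedhere
\]
\end{proof}

To include negative fields, we use the fact that their messages are convex combinations of products of other messages. This calls for a potential that respects both operations.

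\begin{lemma}\label{lem:contract}
There are a constant $c>0$ and a continuous function $\varphi:I\to(0,\infty)$ with the following property. If $d\ge1$, $\lambda\in[-g,1]$, $m_1,\dots,m_d\in I$ and $m=f(\lambda\prod_im_i)$, then
\[
\sum_i\left|\frac{\partial m}{\partial m_i}\right|\varphi(m_i)\le(d+1)^{-c}\varphi(m).
\]
\end{lemma}

\begin{proof}
Let
\[
\Phi(x)=\frac{x}{\sqrt{h(x)}}=\sqrt{\frac{x(\beta+x)}{1+\beta g}}\cdot\sqrt{1-gx}.
\]
This is concave on $[0,1]$, being the product of a nonnegative increasing concave function and a nonnegative decreasing concave function.

Multiply pairs of real numbers by the Leibniz rule, $(y,\dot y)(z,\dot z)=(yz,\,y\dot z+\dot yz)$. Call the pair $(f(x),f'(x)\dot x)$ \emph{basic} if $x\in[0,1]$ and $|\dot x|\le\Phi(x)$. Let $\mathcal K$ be the closed convex hull of $(0,0)$, $(1,0)$ and all finite products of basic pairs.

The set $\mathcal K$ is closed under multiplication. It has the form $\{(y,\dot y):0\le y\le1,\ |\dot y|\le\varphi(y)\}$, where $\varphi$ is concave and is positive on $(0,1)$. A basic pair satisfies $|f'(x)\dot x|\le f(x)\sqrt{h(x)}$. So Lemma~\ref{lem:potential} and the concavity of $\Phi$ give $\varphi\le\sqrt\chi\,\Phi$.

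Take any $\dot m_i$ with $|\dot m_i|\le\varphi(m_i)$, and put $(y,\dot y)=\prod_i(m_i,\dot m_i)\in\mathcal K$. We must bound $\dot m=\lambda f'(\lambda y)\dot y$.

If $\lambda\ge0$, then $|\lambda\dot y|\le\sqrt\chi\,\Phi(\lambda y)$ by concavity. So $(m,\dot m/\sqrt\chi)$ is basic, and $|\dot m|\le\sqrt\chi\,\varphi(m)$.

If $\lambda<0$, then
\[
f(\lambda y)=\frac{1+g|\lambda|y}{\beta-|\lambda|y}=\sum_{n\ge0}p_ny^n,
\]
where $p_n\ge0$, $p_0=1/\beta$ and $\sum_np_n=f(\lambda)\le\rho$. Put $\eta=\min\{1-\rho,1/\beta\}$. Then
\[
(m,(1+\eta)\dot m)=\big(p_0-\eta(m-p_0)\big)(1,0)+(1+\eta)\sum_{n\ge1}p_n\,(y,\dot y)^n.
\]
The coefficients are nonnegative and sum to at most $\rho+\eta\le1$. So this pair lies in $\mathcal K$, and $|\dot m|\le\varphi(m)/(1+\eta)$.

This proves the inequality with a fixed constant less than $1$ in place of $(d+1)^{-c}$. The left side is also $O(d\rho^d)$, and $\varphi$ is bounded away from zero on $I$. Together these give the claim for some small $c>0$.
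\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg} for $\beta g<6/25$}

Number the vertices $v_1,\dots,v_n$. Let $R_i$ be the ratio at $v_i$ when $v_1,\dots,v_{i-1}$ have field $0$ and the other vertices have field $1$. Then
\[
Z_G=\beta^{|E|}\prod_i(1+R_i),\qquad 1+R_i\ge4/5.
\]
The inverse of $f$ is Lipschitz on $I$. So it suffices to compute each message $f(R_i)$ with additive error $O(\varepsilon/n)$.

Unfold Lemma~\ref{lem:weitz} into a computation tree. Give the root weight $1$, and give each child of a node with $d$ children $d+1$ times the weight of its parent. Following \cite{LLY13}, fix a parameter $M$, stop at nodes of weight greater than $M$, and use $1/\beta\in I$ as the message there.

At each depth, the reciprocals of the weights sum to at most $1$. So at most $M(1+\log_2M)$ nodes are expanded, each with at most $|E|$ children. The truncated tree can therefore be evaluated exactly in time polynomial in $M$ and the size of $G$.

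Move the messages at the stopped nodes linearly from $1/\beta$ to their true values. All messages remain in $I$. By Lemma~\ref{lem:contract} and induction from the leaves, the message $m$ at a node of weight $w$ moves at speed at most $(w/M)^c\varphi(m)/\min_I\varphi$. The error at the root is thus $O(M^{-c})$. Taking $M$ to be a sufficiently large multiple of $(n/\varepsilon)^{1/c}$ gives an FPTAS. \qed

\section{Concluding Remarks}

The set $\mathcal E$ is where both of our algorithms stop. There $f(\gamma)\ge1$, so the recursion of Lemma~\ref{lem:weitz} need not stay in a bounded interval. The regions of Section~\ref{sec:zero} do not reach $\mathcal E$ either, because the inclusion $L\subseteq S$ fails a little below $\theta=1/6$. We expect the threshold in $\mathcal E$ to be $\chi=1$ as well, but we have not proved this.

\begin{problem}
Is there an FPTAS at every rational point of $\mathcal E$ with $\chi<1$?
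\end{problem}

On the line $\beta+\gamma=1$, the set $\Lambda$ of Theorem~\ref{thm:LY} has the point $1$ on its boundary, so Lemma~\ref{lem:barvinok} does not apply. The line $\beta+\gamma=-2$ has an FPRAS \cite{FGL}, which suggests the following question.

\begin{problem}
Is there an FPRAS when $\beta+\gamma=1$, $\gamma<0$ and $\chi\le1$?
\end{problem}

\begin{thebibliography}{99}
\small
\bibitem{AK00} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. \emph{Theoretical Computer Science}, 237, 2000.
\bibitem{Asa70} T.~Asano. Theorems on the partition functions of the Heisenberg ferromagnets. \emph{Journal of the Physical Society of Japan}, 29, 1970.
\bibitem{Bar16} A.~Barvinok. \emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.
\bibitem{CJMYZ26} X.~Chen, Z.~Ju, T.~Miao, Y.~Yin and X.~Zhang. Edge-tilting field dynamics: rapid mixing at the uniqueness threshold and optimal mixing for Swendsen--Wang dynamics. arXiv:2604.10525, 2026.
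\bibitem{FGL} Y.~Fei, L.~A. Goldberg and P.~Lu. Two-state spin systems with negative interactions. ITCS 2024; full version arXiv:2309.04735.
\bibitem{GSV15} A.~Galanis, D.~\v Stefankovi\v c and E.~Vigoda. Inapproximability for antiferromagnetic spin systems in the tree nonuniqueness region. \emph{Journal of the ACM}, 62, 2015.
\bibitem{GSV16} A.~Galanis, D.~\v Stefankovi\v c and E.~Vigoda. Inapproximability of the partition function for the antiferromagnetic Ising and hard-core models. \emph{Combinatorics, Probability and Computing}, 25, 2016.
\bibitem{GJ08} L.~A. Goldberg and M.~Jerrum. Inapproximability of the Tutte polynomial. \emph{Information and Computation}, 206, 2008.
\bibitem{GJP03} L.~A. Goldberg, M.~Jerrum and M.~Paterson. The computational complexity of two-state spin systems. \emph{Random Structures \& Algorithms}, 23, 2003.
\bibitem{GLL20} H.~Guo, J.~Liu and P.~Lu. Zeros of ferromagnetic 2-spin systems. SODA 2020.
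\bibitem{JS93} M.~Jerrum and A.~Sinclair. Polynomial-time approximation algorithms for the Ising model. \emph{SIAM Journal on Computing}, 22, 1993.
\bibitem{LLY13} L.~Li, P.~Lu and Y.~Yin. Correlation decay up to uniqueness in spin systems. SODA 2013; arXiv:1111.7064.
\bibitem{LM26} C.~Liu and B.~Meng. A simplified proof of the FPRAS for counting perfect matchings. arXiv:2610.26803, 2026.
\bibitem{McD89} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, Cambridge University Press, 1989.
\bibitem{OAI26} OpenAI. A fully polynomial randomized approximation scheme for perfect matchings in general graphs. Preprint, \texttt{github.com/openai/math}, 2026.
\bibitem{PR17} V.~Patel and G.~Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. \emph{SIAM Journal on Computing}, 46, 2017.
\bibitem{Rue71} D.~Ruelle. Extension of the Lee--Yang circle theorem. \emph{Physical Review Letters}, 26, 1971.
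\bibitem{Sly10} A.~Sly. Computational transition at the uniqueness threshold. FOCS 2010.
\bibitem{SS14} A.~Sly and N.~Sun. Counting in two-spin models on $d$-regular graphs. \emph{Annals of Probability}, 42, 2014.
\bibitem{Wei06} D.~Weitz. Counting independent sets up to the tree threshold. STOC 2006.
\bibitem{YZ26} Y.~Yin and X.~Zhang. Deterministic approximate counting beyond bounded degree. arXiv:2611.41741, 2026.
\end{thebibliography}
\end{document}
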